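\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\medskip\noindent{\bf Proof.}$\;\;$}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\RR}{{\mathbf R}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\PP}{{\mathbf P}}

\begin{document}

\title{Calabi-Yau threefolds with persistent complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When an imaginary quadratic field acts on the third cohomology of all the
deformations of a Calabi-Yau threefold, the period domain is a complex ball.
The known non-rigid examples use the third or the fourth roots of unity.
We construct simply connected projective examples for the fields
$\QQ(\sqrt{-2})$, $\QQ(\sqrt{-5})$, $\QQ(\sqrt{-6})$ and $\QQ(\sqrt{-7})$,
where the action cannot come from an automorphism. We prove that no further
field occurs for a threefold birational to a quotient of the product of a
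K3 surface and an elliptic curve.
\end{abstract}

\maketitle

{\bf Introduction}

\medskip

Let $X$ be a Calabi-Yau threefold and let $K$ be an imaginary quadratic
field. We say that $X$ has persistent complex multiplication (CM) by $K$ if
$K$ acts on $H^3(X,\QQ)$ and respects the Hodge decomposition of every small
deformation of $X$. In that case $H^3(X,\QQ)$ is obtained from a Hodge
structure of weight one by two half twists, in the sense of van Geemen
\cite{vG}. The Yukawa coupling vanishes identically and the deformation
space of $X$ is an open subset of a complex ball.

Rohde \cite{Ro} found non-rigid threefolds of this kind, with
$K=\QQ(\sqrt{-3})$, and observed that they have no degeneration with maximal
unipotent monodromy. The field is generated by a maximal automorphism, that
is, an automorphism which extends to all the deformations. These threefolds
were studied further by Garbagnati and van Geemen \cite{GvG}, and Garbagnati
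\cite{Ga} gave examples with an automorphism of order four. Recently Engel
\cite{En} described a moduli space of Calabi-Yau threefolds which is
birational to a $12$-dimensional ball quotient, again for $\QQ(\sqrt{-3})$.
Families without maximal unipotent monodromy also occur among the double
octics of Cynk and van Straten \cite{CvS}.

Hodge theory puts no restriction on the field. In the classification by
Friedman and Laza \cite{FL} of the Hermitian variations of Hodge structure of
Calabi-Yau threefold type, the variation over a ball can be defined for any
$K$. The problem is to decide which of these variations are given by the full
deformation space of a Calabi-Yau threefold. As far as we know, no field
other than $\QQ(\sqrt{-1})$ and $\QQ(\sqrt{-3})$ has been shown to occur. The
other fields have no units besides $\pm1$, so maximal automorphisms cannot
produce them.

In this paper we show that other fields do occur.

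\medskip

\noindent
{\bf Theorem (cf.\ \ref{main}).}
For $d=1,2,3,5,6,7$ there is a simply connected projective Calabi-Yau
threefold $X_d$, with $h^{2,1}(X_d)=1$, which has persistent CM by
$\QQ(\sqrt{-d})$.

\medskip

For $d=2,5,6,7$ every maximal automorphism of $X_d$ acts on $H^3$ as $\pm1$
(Corollary \ref{noaut}). Thus Rohde's sufficient condition for the Hodge
bundle $F^2$ to be constant is not necessary.

Like the threefolds of Rohde and Garbagnati, $X_d$ is a resolution of a
finite quotient of the product of a K3 surface and an elliptic curve. For
such threefolds our list of fields is complete.

\medskip

\noindent
{\bf Theorem (cf.\ \ref{converse}).}
Suppose that a Calabi-Yau threefold is birational to a finite quotient of the
product of a K3 surface and an elliptic curve and has persistent CM by $K$.
Then $K=\QQ(\sqrt{-d})$ with $d\in\{1,2,3,5,6,7\}$.

\medskip

In Rohde's construction the K3 surface varies, and a fixed elliptic curve with
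CM supplies one half twist. We let the elliptic curve $E$ vary and obtain both
half twists from a fixed K3 surface $S$ of Picard number $20$. For the
threefolds $(S\times E)/(\ZZ/2\ZZ)$ of Borcea and Voisin \cite{Bo}, \cite{Vo}
this only gives $\QQ(\sqrt{-1})$. With other surfaces of Picard number $20$,
as in the work of Livn\'e and Yui \cite{LY}, the threefold has more
deformations than $E$. We remove these by using a dihedral group whose
rotations act on $E$ by translations. Quotients of this shape were studied by
Oguiso \cite{Og} and by Oguiso and Sakurai \cite{OS}. The main point is to
find an action on $S$ which is rigid and whose involutions fix only rational
curves. We get it from an elliptic K3 surface with a section of order $d$, by
changing the sign of the fibrewise inversion on the cohomology and composing
it with reflections. This is a variant of the construction of the mirror
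involution in \cite{Vo}.

\section{Hodge structures with persistent complex multiplication.}

\subsection{Definition.}
A Calabi-Yau threefold is a smooth, simply connected, complex projective
threefold $X$ with trivial canonical bundle. Its Kuranishi space is smooth of
dimension $h^{2,1}(X)$. For a small deformation $X_t$ we identify
$H^3(X_t,\QQ)$ with $H^3(X,\QQ)$ by parallel transport. The threefold has
persistent CM by an imaginary quadratic field $K$ if there is a homomorphism
of $\QQ$-algebras
\[
K\longrightarrow {\rm End}\,H^3(X,\QQ)
\]
whose image preserves each $H^{p,q}(X_t)$, for all $t$ in the Kuranishi
space.

\subsection{Half twists.}\label{half}
We fix an embedding $\sigma:K\hookrightarrow\CC$. If $K$ acts on a rational
Hodge structure $V$, then $V_\CC$ is the sum of the eigenspaces $V_\sigma$ and
$V_{\bar\sigma}$. Adding $(1,0)$ to the Hodge types in $V_\sigma$ and $(0,1)$
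to those in $V_{\bar\sigma}$ gives the negative half twist $V_{-1/2}$ of
\cite{vG}. We write $V_{-2/2}$ for the result of doing this twice. With $K$ of
type $(0,0)$, the Hodge structure $K_{-2/2}$ has type $(2,0)+(0,2)$, and for
any rational Hodge structure $W$ we have
\[
(K\otimes_\QQ W)_{-2/2}=K_{-2/2}\otimes_\QQ W.
\]

\subsection{Lemma.}\label{span}
Let $\{X_t\}$ be a deformation of $X$ over a polydisc and let
$P\subset H^3(X,\CC)$ be the span of the lines $H^{3,0}(X_t)$. An endomorphism
$\alpha$ of $H^3(X,\QQ)$ which preserves all these lines acts on $P$ as a
scalar $\lambda$. If $P$ is defined over a subfield $k$ of $\CC$, then
$\lambda\in k$.

\ts
The eigenvalue of $\alpha$ on $H^{3,0}(X_t)$ is a continuous function of $t$
with finitely many values, so it is constant. If $P$ is defined over $k$, the
rational map $\alpha$ has an eigenvector for $\lambda$ with coordinates in $k$.
\qed

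\subsection{The period domain.}\label{ball}
The following argument is the one given in \cite{Ro} for automorphisms.
Suppose $X$ has persistent CM by $K$, acting on $H^{3,0}(X)$ through $\sigma$.
For the Kuranishi family the space $P$ contains
$F^2=H^{3,0}\oplus H^{2,1}$, because contraction with the holomorphic
three-form is an isomorphism from $H^1(T_X)$ onto $H^{2,1}$. By the lemma $K$
acts on $F^2$ through $\sigma$, and hence on $\overline{F^2}$ through
$\bar\sigma$. Therefore $F^2$ is the $\sigma$-eigenspace and does not depend
on $t$. We get
\[
H^3(X,\QQ)=V_{-2/2},\qquad V^{1,0}_\sigma=H^{3,0},\quad V^{0,1}_\sigma=H^{2,1},
\]
with $V$ of weight one. The map $t\mapsto H^{3,0}(X_t)$ is a local isomorphism
from the Kuranishi space to a ball in $\PP(F^2)$.

\section{Involutions of the K3 lattice.}

\subsection{Two invariants.}
Let $\Lambda$ be the K3 lattice and let $j$ be an isometry of $\Lambda$ with
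$j^2=1$. We put
\[
a(j):=\dim_{\ZZ/2\ZZ}\;\ker(1-j)/(1+j)\Lambda,\qquad b(j):=a(-j).
\]
As a module over $\ZZ[\ZZ/2\ZZ]$, the lattice is a sum of $a(j)$ trivial
modules, $b(j)$ sign modules and some regular modules. These numbers depend
only on the conjugacy class of $j$ and can be computed on
$\Lambda\otimes\ZZ_2$.

\subsection{Fixed curves.}\label{nik}
Suppose $j$ is induced by a non-symplectic involution of a K3 surface. The
fixed locus is a disjoint union of smooth curves. If it has $k\geq1$
components and the sum of their genera is $\gamma$, then
\[
a(j)=2k-2,\qquad b(j)=2\gamma.
\]
If it is empty, then $a(j)=0$ and $b(j)=2$. This is a restatement of
\cite{Ni2}, Theorem 4.2.2: when the invariant lattice has rank $r$ and
discriminant $\pm2^l$, we have $a(j)=r-l$ and $b(j)=22-r-l$. In particular,
$b(j)=0$ if and only if the fixed locus is a non-empty union of rational
curves.

For $x\in\Lambda$ with $x^2=\pm2$ we denote by $r_x$ the reflection
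$y\mapsto y\mp(y\cdot x)x$.

\subsection{Lemma.}\label{refl}
Suppose that $x,u\in\Lambda$ are fixed by $j$, that $x^2=\pm2$ and that
$x\cdot u$ is odd. Then $jr_x$ is an involution and
\[
a(jr_x)=a(j)-2,\qquad b(jr_x)=b(j).
\]

\ts
The isometries $j$ and $r_x$ commute. The Gram matrix of $x,u$ has odd
determinant, so the $\ZZ_2$-module $R$ which they span is an orthogonal direct
summand of $\Lambda\otimes\ZZ_2$. On $R^\perp$ we have $jr_x=j$. On $R$ the
involution $j$ is trivial, whereas $jr_x$ interchanges $u$ and
$u\mp(u\cdot x)x$. These two vectors are a basis of $R$. Hence two trivial
modules are replaced by one regular module.
\qed

\section{K3 surfaces with a dihedral action.}

\subsection{Elliptic surfaces with a torsion section.}\label{ell}
In this section and the next, $d$ is one of $1,2,3,5,6,7$. Let
$S_0\rightarrow\PP^1$ be a very general elliptic K3 surface with a section of
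order $d$ (for $d=7$ it is the elliptic modular surface of $\Gamma_1(7)$). Its
Mordell-Weil group is $\ZZ/d\ZZ$, and the sections $s_i$, $i\in\ZZ/d\ZZ$, are
disjoint $(-2)$-curves. The translation $g$ by $s_1$ is a symplectic
automorphism which permutes the components of each singular fibre
transitively. The singular fibres and the transcendental lattice $T_0$ are as
follows (see \cite{vGS} for $d=2$, \cite{GS1} for $d=3,5,7$ and \cite{GS2} for
$d=6$).
\[
\begin{array}{c|c|c|c}
d&\hbox{singular fibres}&T_0&m\\ \hline
1&24I_1&U^2\oplus E_8^2&22\\
2&8I_2+8I_1&U^2\oplus N&14\\
3&6I_3+6I_1&U\oplus U(3)\oplus A_2^2&10\\
5&4I_5+4I_1&U\oplus U(5)&6\\
6&2I_6+2I_3+2I_2+2I_1&U\oplus U(6)&6\\
7&3I_7+3I_1&\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)&4
\end{array}
\]
Here $U$ is the hyperbolic plane, the root lattices and the Nikulin lattice
$N$ are negative definite, and $m:={\rm rank}\,T_0+2$. In each case we can
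choose
\[
v,u\in T_0\qquad{\rm with}\qquad v^2=2,\quad v\cdot u=1.
\]

We identify $\Lambda$ with $H^2(S_0,\ZZ)$. Let $f$ be the class of a fibre and
put
\[
s:=\sum_i s_i,\qquad h:=s+2f,\qquad\hbox{so that}\qquad
h\cdot s_i=0,\quad h^2=2d.
\]
The space $NS(S_0)_\QQ$ is spanned by $s_0$ and the components of the fibres,
and $g$ is trivial on $T_0$. Averaging over the powers of $g$, we find the
orthogonal decomposition
\[
\Lambda^g_\QQ=(T_0)_\QQ\oplus\QQ s\oplus\QQ h.
\]
Thus $\Lambda^g$ has rank $m$ and signature $(3,m-3)$. Its orthogonal
complement contains no vector of square $-2$, since it lies in $NS(S_0)$ and
is orthogonal to a $g$-invariant ample class.

\subsection{The inversions.}
For $c\in\ZZ/d\ZZ$ let $\tau_c$ be the involution of $S_0$ given on the smooth
fibres by $p\mapsto s_c-p$. It is non-symplectic, so it acts as $-1$ on $T_0$.
It fixes the classes $f$ and $s$, and
\[
\tau_c=g^c\tau_0,\qquad \tau_c\,g\,\tau_c=g^{-1},\qquad \tau_c(s_i)=s_{c-i}.
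\]
Let $\nu_c$ be the number of solutions of $2i=c$ in $\ZZ/d\ZZ$. It is $1$ if
$d$ is odd, and it is $2$ or $0$ if $d$ is even.

\subsection{Lemma.}\label{fix}
The fixed locus of $\tau_c$ consists of the $\nu_c$ sections $s_i$ with $2i=c$
and one other irreducible curve $C_c$. Hence $a(\tau_c)=2\nu_c$.

\ts
If $\tau_c$ preserves a component of a singular fibre, it acts on the smooth
part $\CC^*$ of that component as $z\mapsto{\rm const}/z$. So no fixed curve
lies in a fibre, and the fixed locus is the closure of the four-section
$2p=s_c$. Let $C_c$ be what is left of it after removing the $\nu_c$ sections.
It contains no section, because the $s_i$ are the only ones. If $\nu_c>0$, the
degree of $C_c$ over $\PP^1$ is at most three, and so $C_c$ is irreducible.

If $\nu_c=0$, then $d$ is $2$ or $6$ and $c$ is odd. Since $d/2$ is also odd,
after a translation by a section we may assume that $s_c=t$, the section of
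order two. We compute the monodromy of the four points $p$ with $2p=t$ on the
Tate curves $\CC^*/q^\ZZ$. Near a fibre $I_1$, the parameter $q$ is a local
coordinate and $t=-1$. The four points are $\pm\sqrt{-1}$ and $\pm\sqrt{-q}$,
and the monodromy is a transposition of the form $(p,\,p+t)$. Near a fibre
$I_2$ we have $q=z^2$ for a local coordinate $z$. The translation $g^{d/2}$
interchanges the two components, so $t=\pm z$. The monodromy multiplies the
four points by $-1\in\CC^*$, that is, it translates them by a point of order
two different from $t$. These two permutations generate a transitive group, so
$C_c$ is irreducible. The value of $a(\tau_c)$ is now given by \ref{nik}.
\qed

\subsection{The new involutions.}\label{iota}
The reflections $r_{s_i}$ commute with each other. Their product $w$ commutes
with $g$ and with all $\tau_c$. The reflection $r_v$ commutes with $g$,
$\tau_c$ and $w$. We define
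\[
\iota_c:=-\,\tau_c\,w\,r_v,\qquad \iota:=\iota_0.
\]
Then $\iota_c=g^c\iota$, $\iota^2=1$ and $\iota g\iota=g^{-1}$. From the
definition we find
\[
\iota(v)=-v,\qquad\iota(h)=-h,\qquad\iota(s)=s,
\]
and $\iota$ is the identity on the orthogonal complement of $v$ in $T_0$. So
$G:=\langle g,\iota\rangle$ is a dihedral group of order $2d$, and
\[
\Lambda^g_\QQ=T\oplus\Lambda^G_\QQ,\qquad T:=\QQ v\oplus\QQ h,
\]
is the decomposition into the $(-1)$- and $(+1)$-eigenspaces of $\iota$. The
plane $T$ is positive definite and $\Lambda^G$ has signature $(1,m-3)$.

\subsection{Lemma.}\label{bzero}
For all $c$ we have $b(\iota_c)=0$.

\ts
We first show that $a(\tau_cw)=0$. If $\tau_c$ interchanges two distinct
sections $s_i$ and $s_{i'}$, then
$\tau_c\,r_{s_i}r_{s_{i'}}=r_{s_i}\tau_c\,r_{s_i}$. Applying this to all such
pairs shows that $\tau_cw$ is conjugate to
\[
\tau_c\prod_{2i=c}r_{s_i}.
\]
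Since $a(\tau_c)=2\nu_c$, it is enough to check that Lemma \ref{refl} applies
to each of these $\nu_c$ reflections in turn. For the first one we use the
pair $s_i,f$, which is fixed by $\tau_c$.

If there is a second one, it belongs to $s_{i'}$ with $i'=i+d/2$. Let $\Theta$
be the component of a fibre $I_2$ which meets $s_{i'}$. It is preserved by
$\tau_c$, and $s_i$ meets the other component. So $s_{i'}$ and $\Theta$ are
fixed by $\tau_cr_{s_i}$ and $s_{i'}\cdot\Theta=1$, as required.

It follows that $b(-\tau_cw)=a(\tau_cw)=0$. The involution $-\tau_cw$ is the
identity on $T_0$, which contains $v$ and $u$. One more application of Lemma
\ref{refl} gives $b(\iota_c)=b(-\tau_cw)=0$.
\qed

\subsection{Theorem.}\label{K3}
There is a projective K3 surface $S$ with an action of $G$ and an equivariant
isometry $H^2(S,\ZZ)\cong\Lambda$ such that:
\begin{enumerate}
\item $g$ is symplectic and $\iota$ is not;
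\item $T$ is a Hodge substructure isomorphic to $K_{-2/2}$, where
$K=\QQ(\sqrt{-d})$;
\item the fixed locus of each $g^c\iota$ is a non-empty disjoint union of
smooth rational curves.
\end{enumerate}

\ts
The vector $\omega:=h+\sqrt{-d}\,v$ satisfies $\omega^2=0$ and
$\omega\cdot\bar\omega=4d$. By the surjectivity of the period map it is the
period of a marked K3 surface $S$. We have $NS(S)=\Lambda\cap T^\perp$, of
signature $(1,19)$, so $S$ is projective.

A class of square $-2$ in $NS(S)$ is not orthogonal to $\Lambda^G$, since it
would then be orthogonal to $\Lambda^g$, contrary to \ref{ell}. Hence there is
a $\kappa\in\Lambda^G\otimes\RR$ with $\kappa^2>0$ which is orthogonal to no
such class. Changing the marking by a sign and by an element of the Weyl group
of $S$, we may assume that $\kappa$ is a K\"ahler class. We have
$g\omega=\omega$ and $\iota\omega=-\omega$, so the elements of $G$ are Hodge
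isometries which fix a K\"ahler class. By the Torelli theorem they are induced
by unique automorphisms of $S$. This gives the action of $G$ and proves (1).

The endomorphism $\alpha$ of $T$ with $\alpha(v)=h$ and $\alpha(h)=-dv$
satisfies $\alpha^2=-d$ and $\alpha(\omega)=\sqrt{-d}\,\omega$, which proves
(2). Finally (3) follows from Lemma \ref{bzero} and \ref{nik}.
\qed

\section{The threefolds.}

\subsection{The construction.}
Let $S$ be as in Theorem \ref{K3} and let $E$ be an elliptic curve with a point
$p$ of order $d$. The group $G$ acts on $E$ by
\[
g(x)=x+p,\qquad\iota(x)=-x.
\]
The diagonal action on $S\times E$ preserves the holomorphic three-form. The
non-trivial powers of $g$ have no fixed points on $E$, so the fixed loci in
$S\times E$ of the involutions $g^c\iota$ are disjoint. Each of them is a
union of smooth rational curves, and the involution acts as $-1$ on their
normal bundles. We blow up all these curves and define $X_d$ to be the quotient
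of the blow up by $G$. It is a projective crepant resolution of
$(S\times E)/G$, and its canonical bundle is trivial.

\subsection{Theorem.}\label{main}
The variety $X_d$ is a Calabi-Yau threefold with
\[
h^{1,1}(X_d)=3m-5,\qquad h^{2,1}(X_d)=1.
\]
Its Kuranishi family is obtained by keeping $S$ fixed and deforming $(E,p)$.
It has persistent CM by $K=\QQ(\sqrt{-d})$, and
\[
H^3(X_d,\QQ)\cong\bigl(K\otimes_\QQ H^1(E,\QQ)\bigr)_{-2/2}.
\]

\ts
Write $E=\CC/L$ and let $L'\subset\CC$ be the inverse image of the subgroup
generated by $p$. Then $(S\times E)/G=(S\times\CC)/\Gamma$, where $\Gamma$ is
the group of maps $z\mapsto\pm z+l$, $l\in L'$, acting on $S$ through $G$. The
maps $z\mapsto-z+l$ generate $\Gamma$, and each has a fixed point in
$S\times\CC$ by Theorem \ref{K3}(3). The fundamental group of the quotient is
$\Gamma$ modulo the subgroup generated by the elements with fixed points
\cite{Ar}, so it is trivial. A resolution of quotient singularities does not
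change the fundamental group (\cite{Ko2}, Theorem 7.8). Hence $X_d$ is simply
connected.

The curves which we blew up are rational and do not contribute to $H^3$. On
$H^1(E,\QQ)$ the automorphism $g$ acts as $1$ and $\iota$ acts as $-1$.
Therefore
\[
H^3(X_d,\QQ)=\bigl(H^2(S,\QQ)\otimes H^1(E,\QQ)\bigr)^G=T\otimes H^1(E,\QQ).
\]
This has dimension four, so $h^{2,1}=1$. The description as a double half
twist follows from Theorem \ref{K3}(2) and \ref{half}.

The construction can be carried out for $E=\CC/(\ZZ+z\ZZ)$ and $p=1/d$ with
$z$ varying in the upper half plane, and it gives a smooth family. The line
$H^{3,0}=\CC\omega\otimes H^{1,0}(E)$ has non-zero derivative with respect to
$z$, so the Kodaira-Spencer map does not vanish. As
$h^1(T_{X_d})=h^{2,1}=1$, this family is the Kuranishi family at each of its
points. The action of $K$ on the factor $T$ preserves the Hodge decomposition
of all its fibres.

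It remains to compute $h^{1,1}=b_2$. The space $H^2(S\times E,\QQ)^G$ has
dimension $(m-2)+1$. Let $k_c$ be the number of curves in $S$ fixed by
$g^c\iota$. This involution fixes $4k_c$ curves in $S\times E$, and the
$G$-orbit of each has $d$ elements. So there are $(4/d)\sum k_c$ exceptional
divisors in $X_d$. The Lefschetz formula gives
$2k_c=2+{\rm tr}(g^c\iota\,|\,\Lambda)$, and the average of these traces is the
trace $m-4$ of $\iota$ on $\Lambda^g$. Thus there are $2m-4$ exceptional
divisors and $b_2=3m-5$.
\qed

\subsection{Corollary.}\label{noaut}
Let $d=2,5,6$ or $7$. The Hodge bundle $F^2$ is constant on the Kuranishi
space of $X_d$, but every maximal automorphism of $X_d$ acts on $H^3(X_d,\QQ)$
as $\pm1$.

\ts
We have $F^2=\CC\omega\otimes H^1(E,\CC)$. This space is constant, it is
defined over $K$, and it is the span of the lines $H^{3,0}$. By Lemma
\ref{span} a maximal automorphism acts on it as a scalar $\lambda\in K$, and it
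acts on $\overline{F^2}$ as $\bar\lambda$. Since it is an automorphism of the
integral cohomology, $\lambda$ is a unit in the ring of integers of $K$. Hence
$\lambda=\pm1$.
\qed

\subsection{The six cases.}
The proof of Lemma \ref{bzero} also computes $k_c$. By Lemma \ref{refl} we
have $b(\tau_cw)=b(\tau_c)$, and then $a(\iota_c)=b(\tau_c)-2$. By \ref{nik},
this says that $k_c$ is the genus of $C_c$. The Hurwitz formula for
$C_c\rightarrow\PP^1$ gives the values below, which agree with the trace
computation. For even $d$ we list $k_0$ and $k_1$.
\[
\begin{array}{c|cccccc}
d&1&2&3&5&6&7\\ \hline
k_c&10&3,\;9&4&2&1,\;3&1\\
h^{1,1}(X_d)&61&37&25&13&13&7
\end{array}
\]
The threefold $X_1$ is the Borcea-Voisin threefold with Hodge numbers $(61,1)$.
At the other end, $C_c$ for $d=7$ is the modular curve of $\Gamma_1(14)$, of
genus one, and each of the seven involutions of $S$ fixes a single rational
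curve.

\section{The fields which occur for quotients of a product.}

\subsection{Birational models.}\label{bir}
We use two standard results. First, let a finite group $G$ act on a smooth
projective threefold $Z$, preserving a nowhere vanishing three-form. Then the
$G$-Hilbert scheme is a projective crepant resolution of $Z/G$ (\cite{BKR},
Theorem 1.2). In an equivariant deformation of $Z$ the action is locally a
product, so these resolutions form a smooth family.

Second, birational smooth projective threefolds with trivial canonical bundle
are joined by flops. Flops preserve the Hodge structure on $H^3$ \cite{Ko1}
and extend to small deformations (\cite{KM}, Theorem 11.10). Hence persistent
CM by $K$ passes from one such threefold to the other.

\subsection{Theorem.}\label{converse}
Let $S$ be a projective K3 surface, $E$ an elliptic curve and $G$ a finite
group of automorphisms of $S\times E$. Let $X$ be a Calabi-Yau threefold which
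is birational to $(S\times E)/G$ and has persistent CM by $K$. Then
$K=\QQ(\sqrt{-d})$ with $d\in\{1,2,3,5,6,7\}$.

\ts
We have ${\rm Aut}(S\times E)={\rm Aut}(S)\times{\rm Aut}(E)$, and $G$
preserves the three-form because $h^{3,0}(X)=1$. The elements of $G$ which are
trivial on $E$ are thus symplectic on $S$. Replacing $S$ by the minimal
resolution of its quotient by these elements, we may assume that $G$ acts
faithfully on $E$. The elements which are trivial on $S$ are translations of
$E$. Dividing $E$ by them, we may assume that $G$ acts faithfully on both
factors. By \ref{bir} we may also assume that $X$ is the $G$-Hilbert scheme of
$S\times E$.

Let $\chi$ be the character of $G$ on $H^{2,0}(S)$, so that $G$ acts on
$H^{1,0}(E)$ through $\bar\chi$. The order $e$ of $\chi$ is $2,3,4$ or $6$,
since $h^{1,0}(X)=0$. Let $H_\chi\subset H^2(S,\CC)$ be the
$\chi$-eigenspace. By the local Torelli theorem, the periods of the equivariant
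deformations $S_t$ of $S$ fill an open subset of
\[
\{[\omega]\in\PP(H_\chi):\;\omega^2=0\}.
\]
Equivariant deformations $S_t$, $E_t$ give deformations $X_t$ of $X$, with
\[
H^{3,0}(X_t)=H^{2,0}(S_t)\otimes H^{1,0}(E_t)
\subset H^3(S_t\times E_t,\CC)^G\subset H^3(X_t,\CC).
\]
The last inclusion is defined over $\QQ$ and is compatible with parallel
transport. Let $P$ be the span of these lines. By Lemma \ref{span}, $K$ embeds
in every field over which $P$ is defined.

If $e>2$, then $H_\chi$ is isotropic and $P=H_\chi\otimes H^{1,0}(E)$. This is
defined over the field of $e$-th roots of unity, so $d=1$ or $3$.

Now let $e=2$. Then $H_\chi$ is the complexification of a primitive sublattice
$T\subset H^2(S,\ZZ)$ of signature $(2,n)$. The action on $E$ is generated by
an inversion and by translations of finite order, so it extends to all
deformations of $E$. If $n>0$, the periods of the $S_t$ fill an open subset of
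a smooth irreducible quadric and they span $H_\chi$. Then
$P=H_\chi\otimes H^1(E,\CC)$ is defined over $\QQ$, which is impossible.
Therefore $T$ has rank two, $P=H^{2,0}(S)\otimes H^1(E,\CC)$ and
\[
K=\QQ(\sqrt{-\det T}\,).
\]

The kernel $G_0$ of $\chi$ acts faithfully on $E$ by translations, so it is an
abelian group of symplectic automorphisms of $S$. By Nikulin's classification
\cite{Ni1}, either its order is $5$ or $7$, or its order has no prime factor
larger than $3$. If a prime $l$ does not divide $|G|=2|G_0|$, then
$T\otimes\ZZ_l$ is an orthogonal direct summand of $H^2(S,\ZZ_l)$ and $l$ does
not divide $\det T$. So the squarefree part $d$ of $\det T$ divides $6$, unless
$|G_0|$ is $5$ or $7$, in which case it divides $10$ or $14$ respectively.

In these last two cases $H^2(S,\ZZ_2)^{G_0}$ is unimodular, and $T\otimes\ZZ_2$
is the anti-invariant lattice of an involution on it. Its discriminant group is
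therefore killed by $2$, and as $T$ has rank two, $8$ does not divide
$\det T$. The determinant of an even lattice of rank two is either odd or
divisible by $4$. Hence $d$ is odd, and $d$ is $1$, $5$ or $7$.
\qed

\subsection{Remark.}
Theorems \ref{main} and \ref{converse} determine the fields only for quotients
of the product of a K3 surface and an elliptic curve. We do not know whether
other Calabi-Yau threefolds give further fields, nor whether one of the four
new fields occurs with $h^{2,1}\geq2$.

\begin{thebibliography}{BKR}

\bibitem[Ar]{Ar} M.~A. Armstrong, {\it The fundamental group of the orbit space
of a discontinuous group}, Proc. Cambridge Philos. Soc. {\bf 64} (1968).

\bibitem[Bo]{Bo} C. Borcea, {\it K3 surfaces with involution and mirror pairs
of Calabi-Yau manifolds}, in: Mirror Symmetry II, Amer. Math. Soc., 1997.

\bibitem[BKR]{BKR} T. Bridgeland, A. King and M. Reid, {\it The McKay
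correspondence as an equivalence of derived categories}, J. Amer. Math. Soc.
{\bf 14} (2001).

\bibitem[CvS]{CvS} S. Cynk and D. van Straten, {\it Picard-Fuchs operators for
octic arrangements I: the case of orphans}, Commun. Number Theory Phys.
{\bf 13} (2019).

\bibitem[En]{En} P. Engel, {\it A modular interpretation of
$PU(I_{12,1}^{\mathcal E})\backslash{\mathbb B}^{12}$}, in: Report on the first
Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem[FL]{FL} R. Friedman and R. Laza, {\it Semialgebraic horizontal
subvarieties of Calabi-Yau type}, Duke Math. J. {\bf 162} (2013).

\bibitem[Ga]{Ga} A. Garbagnati, {\it New families of Calabi-Yau threefolds
without maximal unipotent monodromy}, Manuscripta Math. {\bf 140} (2013).

\bibitem[GvG]{GvG} A. Garbagnati and B. van Geemen, {\it The Picard-Fuchs
equation of a family of Calabi-Yau threefolds without maximal unipotent
monodromy}, Int. Math. Res. Not. (2010).

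\bibitem[GS1]{GS1} A. Garbagnati and A. Sarti, {\it Symplectic automorphisms of
prime order on K3 surfaces}, J. Algebra {\bf 318} (2007).

\bibitem[GS2]{GS2} A. Garbagnati and A. Sarti, {\it Elliptic fibrations and
symplectic automorphisms on K3 surfaces}, Comm. Algebra {\bf 37} (2009).

\bibitem[vG]{vG} B. van Geemen, {\it Half twists of Hodge structures of
CM-type}, J. Math. Soc. Japan {\bf 53} (2001).

\bibitem[vGS]{vGS} B. van Geemen and A. Sarti, {\it Nikulin involutions on K3
surfaces}, Math. Z. {\bf 255} (2007).

\bibitem[Ko1]{Ko1} J. Koll\'ar, {\it Flops}, Nagoya Math. J. {\bf 113} (1989).

\bibitem[Ko2]{Ko2} J. Koll\'ar, {\it Shafarevich maps and plurigenera of
algebraic varieties}, Invent. Math. {\bf 113} (1993).

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, {\it Classification of
three-dimensional flips}, J. Amer. Math. Soc. {\bf 5} (1992).

\bibitem[LY]{LY} R. Livn\'e and N. Yui, {\it The modularity of certain
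non-rigid Calabi-Yau threefolds}, J. Math. Kyoto Univ. {\bf 45} (2005).

\bibitem[Ni1]{Ni1} V.~V. Nikulin, {\it Finite automorphism groups of K\"ahler
K3 surfaces}, Trans. Moscow Math. Soc. {\bf 38} (1980).

\bibitem[Ni2]{Ni2} V.~V. Nikulin, {\it Factor groups of groups of automorphisms
of hyperbolic forms with respect to subgroups generated by 2-reflections},
J. Soviet Math. {\bf 22} (1983).

\bibitem[Og]{Og} K. Oguiso, {\it Calabi-Yau threefolds of quasi-product type},
Doc. Math. {\bf 1} (1996).

\bibitem[OS]{OS} K. Oguiso and J. Sakurai, {\it Calabi-Yau threefolds of
quotient type}, Asian J. Math. {\bf 5} (2001).

\bibitem[Ro]{Ro} J.~C. Rohde, {\it Maximal automorphisms of Calabi-Yau
manifolds versus maximally unipotent monodromy}, Manuscripta Math. {\bf 131}
(2010).

\bibitem[Vo]{Vo} C. Voisin, {\it Miroirs et involutions sur les surfaces K3},
Ast\'erisque {\bf 218} (1993).

\end{thebibliography}

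\end{document}
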